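\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{cite,url,enumerate}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand\beq{\begin{equation}}  \newcommand\eeq{\end{equation}}
\newcommand\bep{\begin{IEEEproof}} \newcommand\eep{\end{IEEEproof}}
\newcommand\mC{\mathcal C}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\title{Deep holes and short non-extendable double-error-correcting codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of magnitude of the length of the shortest binary linear code of redundancy $r$ and minimum distance five that cannot be extended by one digit. Counting gives a lower bound of order $2^{r/3}$, and the earlier upper bound is $O((r2^r)^{1/3})$. We remove the factor $r^{1/3}$. Equivalently, there are quasi-perfect double-error-correcting codes of bounded covering density, and $GF(2)^r$ contains a maximal Sidon set of size $O(2^{r/3})$. We also prove the corresponding statement for Sidon sets in odd characteristic.
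\end{abstract}

\section{Introduction} \label{intro}
Let $\mC$ be a binary linear code of length $n$, redundancy $r$ and minimum distance at least $5$, with parity check matrix $H$. We call $\mC$ \emph{non-extendable} if every column appended to $H$ lowers the minimum distance to $4$ or less. This happens exactly when the deep holes of $\mC$, the words farthest from it, are at distance at most $3$. Let $\ell(r)$ be the least length of a non-extendable code of redundancy $r$. In such a code every syndrome is a sum of at most three columns. Hence, for $n\ge2$,
\beq \label{eq:lower} 2^r \leq 1+n+\tbinom n2+\tbinom n3 \leq (n+1)^3/6. \eeq
This is the count behind the Varshamov bound \cite{Va}. The double-error-correcting BCH codes are non-extendable \cite{GPZ}, but their length is about $2^{r/2}$. We study the question of whether the count gives the right order.

\begin{problem} \label{prob} Is $\ell(r)=O(2^{r/3})$? \end{problem}

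The question has an additive form. A subset of $GF(2)^r$ is a \emph{Sidon set} if no four distinct elements of it have sum zero, and $\ell(r)+1$ is the least size of a maximal Sidon set (see \cite{CP} for this dictionary). Problem \ref{prob} is thus the binary version of a question of Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS}, who asked whether $\{1,\dots,N\}$ has a maximal Sidon set of size $O(N^{1/3})$. Ruzsa \cite{Ru} obtained $O((N\log N)^{1/3})$ by a random construction. The best earlier result on Problem \ref{prob} known to us adapts his method:

\begin{theorem*}[Redman, Rose and Walker \cite{RRW}] The group $GF(2)^r$ contains a maximal Sidon set of size $O((r2^r)^{1/3})$. \end{theorem*}

In the language of covering codes, Problem \ref{prob} concerns the $d$-length function $\ell_2(r,3,5)$; see \cite{BDMP} for this function over larger alphabets. The recent probabilistic constructions of complete arcs and related sets by Schillewaert and Verstraete \cite{SV} also carry a logarithmic factor. Such a factor is to be expected when syndromes are covered at random, since the average syndrome must then be covered logarithmically many times before the uncovered ones become few. We avoid it by covering the syndromes algebraically. Our main result answers Problem \ref{prob}.

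\begin{theorem} \label{main_thm} \hfill
\begin{enumerate}
\item Fix $j\geq 9$. For all sufficiently large even $m$ there is a binary linear code of redundancy $3m+j$, length less than $2^{m+j}$, minimum distance $5$ and covering radius $3$.
\item For all sufficiently large $r$,
\[ (6\cdot 2^r)^{1/3}-1 \leq \ell(r) < 646\cdot 2^{r/3}. \]
\end{enumerate}
\end{theorem}

The codes in part 1) are quasi-perfect, and their covering density is bounded for fixed $j$. We have not tried to make the constant $646$ small.

Our starting point is the work of Kaipa \cite{Ka}. He showed that a word $u$ is a deep hole of a Reed-Solomon code of length at most $q$ exactly when $[H\,|\,Hu]$ is again an MDS matrix, and he used known results on extensions to list the deep holes. We use the correspondence in the other direction, at distance five. We design $H$ so that the distance of any word from the code can be bounded by inspecting its syndrome, and conclude that there is no extension. A typical syndrome leads to five quadratic equations. The parity check of a $[5,4]$ Reed-Solomon code forces one of them to be solvable. The arrangement of $H$ in blocks, each carrying a short label and a field element, is in the spirit of the covering codes of Gabidulin, Davydov and Tombak \cite{GDT}.

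In Section \ref{deep} we state a geometric form of Theorem \ref{main_thm} (Theorem \ref{geom_thm}) and prove it for any \emph{admissible} choice of parameters. In Section \ref{exist} we show that admissible parameters exist. In Section \ref{odd} we treat Sidon sets in odd characteristic, where a simpler argument is available.

\section{Notation} \label{notation}
In Sections \ref{notation}--\ref{exist}, the integer $j\geq 9$ is fixed, $m\geq 6$ is even, $q=2^m$ and $F=GF(q)$. We write $\Tr$ for the trace from $F$ to $GF(2)$. As $m$ is even, $\Tr(1)=0$ and $3$ divides $q-1$. A quantity is called \emph{bounded} if it is bounded in terms of $j$ alone.

The elements of $\Lambda=GF(2)^j$ are called \emph{labels}. Our syndromes lie in
\[ V=\Lambda\times F^3, \]
which has dimension $r=3m+j$ over $GF(2)$. Let $e_1,\dots,e_j$ be the standard basis of $\Lambda$, and put
\[ \Lambda_1=\{0,e_1,\dots,e_4\},\qquad \Lambda_2=\{e_5,\dots,e_9\}. \]
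These ten labels are called \emph{special}. No nonempty set of an even number of special labels has sum zero. In particular they form a Sidon set, and we fix a maximal Sidon set $Z\subset\Lambda$ containing them.

A \emph{system} assigns to each label $\lambda$ a pair $(h_\lambda,c_\lambda)\in F\times F^\times$, with the $h_\lambda$ distinct. It defines the curves
\[ P_\lambda(x)=(x,\;h_\lambda x,\;c_\lambda x^3),\qquad x\in F, \]
and the set
\beq \label{eq:S} S=\{(\lambda,P_\lambda(x)) : \lambda\in\Lambda,\ x\in F^\times\}\ \cup\ \{(\lambda,0,0,0):\lambda\in Z\}. \eeq
Note that $0\in S$ and $|S|\leq 2^{m+j}$.

A set $\pi$ of labels is \emph{anisotropic} if the equation $\sum_{\lambda\in\pi}P_\lambda(x_\lambda)=0$ has only the zero solution over $F$. Each of its three coordinates is homogeneous, so solutions may be rescaled.

For $k=1,2$ and $\mu\in\Lambda_k$ let
\[ \nu_\mu=\prod_{\mu'\in\Lambda_k\setminus\{\mu\}}(h_\mu+h_{\mu'})^{-1}. \]
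These numbers form the parity check of the $[5,4]$ Reed-Solomon code with evaluation set $\{h_\mu:\mu\in\Lambda_k\}$. That is,
\beq \label{eq:RS} \sum_{\mu\in\Lambda_k}\nu_\mu\, f(h_\mu)=0\quad\text{for all } f\in F[X] \text{ with } \deg f\leq 3. \eeq
Indeed, the left side is the coefficient of $X^4$ in the Lagrange interpolation formula for $f$.

\begin{definition} \label{adm} A system is \emph{admissible} if:
\begin{enumerate}[({A}1)]
\item for $k=1,2$ there is $\rho_k\in F^\times$ with $c_\mu=\rho_k/\nu_\mu$ for all $\mu\in\Lambda_k$;
\item every set of four distinct labels with sum zero is anisotropic.
\end{enumerate}
\end{definition}

\section{Deep holes and extensions of double-error-correcting codes} \label{deep}
We first record the standard analogue, at distance five, of the correspondence in \cite{Ka}.

\begin{proposition} \label{main_prop} Let $T$ be a Sidon set that contains $0$ and spans $GF(2)^r$. Let $H$ be the matrix whose columns are the nonzero elements of $T$, and let $\mC$ be the code with parity check matrix $H$. Then $\mC$ has minimum distance at least $5$, and the following are equivalent for a received word $u$:
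\begin{enumerate}[a)]
\item $[H\,|\,Hu]$ is a parity check matrix of a code of minimum distance at least $5$;
\item the distance of $u$ from $\mC$ is at least $4$;
\item $Hu\notin T+T+T$.
\end{enumerate}
Thus $\mC$ is non-extendable if and only if its covering radius is at most $3$, and this holds if and only if $T$ is a maximal Sidon set.
\end{proposition}
\bep The columns of $H$ are distinct and nonzero. Three or four of them cannot have sum zero, because $T$ is a Sidon set containing $0$. The distance of $u$ from $\mC$ is the least number of columns with sum $Hu$. Since $0\in T$, this number is at most $3$ exactly when $Hu\in T+T+T$. A dependency among at most four columns of $[H\,|\,Hu]$ must involve the last column, so one exists under the same condition. Finally, $T+T+T$ consists of $T$ and the sums of three distinct elements of $T$. Its complement is therefore the set of new elements that can be added to $T$ without losing the Sidon property.
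\eep

\begin{theorem}[Geometric form of Theorem \ref{main_thm}] \label{geom_thm} For an admissible system, the set $S$ of \eqref{eq:S} is a Sidon set and $S+S+S=V$. \end{theorem}

The proof uses three lemmas. The first two are classical facts about the syndromes of BCH codes \cite{BRS,GPZ}. We include their proofs because we need them in this exact form.

\begin{lemma} \label{lem_two} Let $u\in F^\times$ and $v\in F$. Then $(u,v)=(x,x^3)+(x',x'^3)$ for some $x,x'\in F$ if and only if $\Tr(v/u^3)=0$. \end{lemma}
\bep Write $x=uy$ and $x'=u(y+1)$. The equation becomes $y^2+y=v/u^3+1$. It is solvable exactly when its right side has trace zero, and $\Tr(1)=0$. \eep

\begin{lemma} \label{lem_three} Let $u,v\in F$ with $v\neq u^3$. Then $(u,v)=\sum_{i=1}^3(x_i,x_i^3)$ for some $x_1,x_2,x_3\in F^\times$. \end{lemma}
\bep Put $x_1=X+u$, $x_2=Y+u$ and $x_3=X+Y+u$. Then $\sum x_i=u$ and $\sum x_i^3=XY(X+Y)+u^3$. Let $t=v+u^3\neq0$. The projective cubic $XY(X+Y)=tW^3$ is smooth, since the partial derivatives of its equation are $Y^2$, $X^2$ and $tW^2$. By Hasse's bound it has at least $q+1-2\sqrt q>12$ rational points. At most $12$ of them lie on the line at infinity or on one of the three lines $x_i=0$. Any other point gives a solution. \eep

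The next lemma is the main step. It covers all syndromes outside one plane with only five attempts.

\begin{lemma} \label{lem_five} Assume (A1). Let $k\in\{1,2\}$ and $\lambda\notin\Lambda_k$, and let $(\xi,\eta,v)\in F^3$ satisfy $\eta\neq h_\lambda\xi$. Then there are $\mu\in\Lambda_k$ and $x,x'\in F$ with
\beq \label{eq:rep} (\xi,\eta,v)=P_\lambda(z_\mu)+P_\mu(x)+P_\mu(x'),\quad\text{where } z_\mu=\frac{\eta+h_\mu\xi}{h_\lambda+h_\mu}. \eeq
\end{lemma}
\bep Let $w=\eta+h_\lambda\xi\neq 0$. For $\mu\in\Lambda_k$ put $u_\mu=w/(h_\lambda+h_\mu)$, which is nonzero. Then
\[ z_\mu+u_\mu=\xi,\qquad h_\lambda z_\mu+h_\mu u_\mu=\eta. \]
So \eqref{eq:rep} holds if $x+x'=u_\mu$ and $c_\mu(x^3+x'^3)=v+c_\lambda z_\mu^3$. By Lemma \ref{lem_two}, such $x,x'$ exist if $\Tr(\tau_\mu)=0$, where
\[ \tau_\mu=\frac{v+c_\lambda z_\mu^3}{c_\mu u_\mu^3}
=\nu_\mu\cdot\frac{v\,(h_\lambda+h_\mu)^3+c_\lambda(\eta+h_\mu\xi)^3}{\rho_k\,w^3}. \]
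The last fraction is the value at $h_\mu$ of a polynomial of degree at most $3$ that does not depend on $\mu$. By \eqref{eq:RS}, the five elements $\tau_\mu$ have sum zero, and hence so do their traces. Five elements of $GF(2)$ with sum zero cannot all equal $1$. Therefore $\Tr(\tau_\mu)=0$ for some $\mu$.
\eep

\bep \emph{(of Theorem \ref{geom_thm})}
Suppose that four distinct elements of $S$ have sum zero. Their labels have sum zero. So the labels are all distinct, or form two different pairs, or are all equal.

If the labels are distinct, then (A2) shows that all four elements have the form $(\lambda,0,0,0)$. The labels then lie in $Z$, which contradicts the Sidon property of $Z$.

Suppose the labels are $\lambda,\lambda,\mu,\mu$ with $\lambda\neq\mu$, and the parameters are $x,x',y,y'$. Then $x+x'=y+y'$ and $h_\lambda(x+x')=h_\mu(y+y')$. As $h_\lambda\ne h_\mu$, we get $x=x'$, a contradiction.

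If the labels are equal, the parameters are distinct elements $x,y,z$ and $x+y+z$ whose cubes have sum zero. But this sum of cubes equals $(x+y)(y+z)(z+x)\neq0$. Hence $S$ is a Sidon set.

Now let $\sigma=(\lambda,\xi,\eta,v)\in V$. We show that $\sigma\in S+S+S$.

First suppose $\eta\neq h_\lambda\xi$. If $\lambda$ is special, choose $k$ with $\lambda\notin\Lambda_k$. Otherwise, note that $(\xi,\eta)\neq(0,0)$, so at most one label $\mu$ satisfies $\eta=h_\mu\xi$. In that case choose $k$ so that $\Lambda_k$ contains no such label. Lemma \ref{lem_five} gives
\[ \sigma=(\lambda,P_\lambda(z_\mu))+(\mu,P_\mu(x))+(\mu,P_\mu(x')). \]
The last two terms lie in $S$ because $\mu\in Z$. The first lies in $S$ because either $\lambda\in Z$ or $z_\mu\neq0$.

Next suppose $\eta=h_\lambda\xi$. If $v\neq c_\lambda\xi^3$, apply Lemma \ref{lem_three} to $(\xi,v/c_\lambda)$. It expresses $\sigma$ as a sum of three elements of $S$ with label $\lambda$. If $v=c_\lambda\xi^3$ and $\xi\neq0$, then $\sigma\in S\subset S+S+S$. The only remaining case is $\sigma=(\lambda,0,0,0)$. Here $\lambda\in Z+Z+Z$ because $Z$ is maximal, and again $\sigma\in S+S+S$.
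\eep

\bep \emph{(of Theorem \ref{main_thm})}
By Theorem \ref{exist_thm} below, an admissible system exists for all large even $m$. Theorem \ref{geom_thm} and Proposition \ref{main_prop} then give a code of redundancy $r=3m+j$ and length $n=|S|-1<2^{m+j}$, with minimum distance at least $5$ and covering radius at most $3$. For $m>j$ we have $1+n+\binom n2<2^r$, so the covering radius equals $3$.

Take distinct $x,x'\in F^\times$. The pair $(u,v)=(x+x',x^3+x'^3)$ has $v+u^3=xx'(x+x')\neq0$. By Lemma \ref{lem_three}, five columns with label $0$, possibly with repetitions, have sum zero. This gives a codeword of odd weight at most $5$, so the minimum distance equals $5$. Part 1) follows.

Every large $r$ can be written as $3m+j$ with $m$ even and $9\leq j\leq 14$. Then
\[ \ell(r)<2^{m+j}=2^{2j/3}\,2^{r/3}\leq 2^{28/3}\,2^{r/3}<646\cdot2^{r/3}. \]
The lower bound is \eqref{eq:lower}.
\eep

\section{Existence of admissible systems} \label{exist}
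\begin{theorem} \label{exist_thm} For all sufficiently large even $m$ there is an admissible system. \end{theorem}

We will choose the pairs $(h_\lambda,c_\lambda)$ one at a time. At each step, condition (A2) asks that $c_\lambda$ avoid the values of a bounded number of cubic polynomials. We begin with a lemma that makes this possible.

A cubic $f(s)=as^3+bs^2+es+g$ over $F$, with $a\neq0$, has derivative $as^2+e$. It therefore has a single critical point $s_0=\sqrt{e/a}\in F$. Its \emph{critical value} is
\beq \label{eq:crit} f(s_0)=g+be/a. \eeq

We use the following form of the Chebotarev density theorem \cite[Proposition 6.4.8]{FJ}. Let $L/F(t)$ be a Galois extension with group $G$ and full constant field $F$, and let $K$ be a union of conjugacy classes of $G$. Then the number of $c\in F$ such that the place $t=c$ is unramified with Frobenius class in $K$ is $|K|q/|G|+O(\sqrt q)$. The implied constant depends only on $|G|$ and the genus of $L$.

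\begin{lemma} \label{lem_cheb} Let $f_1,\dots,f_N\in F[s]$ be cubic polynomials with distinct critical values. Then at least $3^{-N}q-O_N(\sqrt q)$ elements of $F$ lie outside $f_1(F)\cup\dots\cup f_N(F)$. \end{lemma}
\bep Let $t_i$ be the critical value of $f_i$. After translating $s$, we may assume that $f_i(s)=a_is^3+b_is^2+t_i$. Let $L_i$ be the splitting field of the irreducible separable polynomial $f_i(s)+t$ over $F(t)$, and let $G_i$ be its Galois group. The only finite place that can ramify in $L_i$ is $t=t_i$.

If $b_i\neq0$, the fibre of $f_i$ over $t_i$ consists of a double point and a simple point. An inertia group there is generated by a transposition, and $G_i=S_3$. If $b_i=0$, then $L_i/F(t)$ is a Kummer extension of degree $3$, because $3\mid q-1$, and it is totally ramified at $t_i$. In both cases $G_i$ is generated by the inertia groups above $t_i$.

Let $L=L_1\cdots L_N$. Its Galois group $G$ is a subgroup of $G_1\times\dots\times G_N$. Since the $t_i$ are distinct, the inertia groups above $t_i$ act trivially on $L_k$ for $k\neq i$. They therefore generate the $i$-th factor of this product. Thus $G$ is the whole product, and it is generated by inertia groups. Constant field extensions are unramified, so the full constant field of $L$ is $F$.

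Each root $s$ of $f_i(s)+t$ generates a rational function field $F(s)$ containing $t$. So $L$ is a compositum of at most $3N$ rational function fields containing $F(t)$, and $[L:F(t)]\le 6^N$. By repeated use of Castelnuovo's inequality \cite[Theorem 3.11.3]{St}, the genus of $L$ is bounded in terms of $N$.

Let $K\subset G$ consist of the elements that are $3$-cycles in every factor. Then $|K|/|G|\geq3^{-N}$. If the place $t=c$ is unramified with Frobenius class in $K$, none of the polynomials $f_i(s)+c$ has a root in $F$. The lemma now follows from the Chebotarev theorem.
\eep

We next compute the cubics that arise from (A2). For readability, we denote labels by numerals here. Given two labels $1,2$ whose pairs have been chosen, let
\[ \kappa_{12}(X)=\frac{c_1(X+h_2)^3+c_2(X+h_1)^3}{(h_1+h_2)^3},\qquad\text{so that}\quad \kappa_{12}(h_1)=c_1. \]
For a triple $\pi=\{1,2,3\}$, the solutions of $\sum x_i=\sum h_ix_i=0$ are the multiples of
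\[ (n_1,n_2,n_3)=(h_2+h_3,\ h_1+h_3,\ h_1+h_2). \]
Hence $\pi$ is anisotropic if and only if
\beq \label{eq:a} a_\pi:=\sum_{i=1}^3c_in_i^3=n_1^3\,\bigl(c_1+\kappa_{23}(h_1)\bigr)\neq0. \eeq

Suppose $\pi$ is anisotropic, and let $h\in F$. The solutions of $\sum x_i=1$, $\sum h_ix_i=h$ form the line $x_i=y_i+sn_i$, where
\[ (y_1,y_2,y_3)=\bigl((h+h_2)/n_3,\ (h+h_1)/n_3,\ 0\bigr). \]
The restriction of $\sum c_ix_i^3$ to this line is the cubic
\[ f_{\pi,h}(s)=a_\pi s^3+\Bigl(\sum c_in_i^2y_i\Bigr)s^2+\Bigl(\sum c_in_iy_i^2\Bigr)s+\sum c_iy_i^3. \]
Let $\Phi_\pi(h)$ be its critical value. This does not depend on how the line is parametrized, and so it does not depend on the ordering of $\pi$.

\begin{lemma} \label{lem_phi} Let $\pi=\{1,2,3\}$ be anisotropic.
\begin{enumerate}
\item For a further label $\lambda$, the set $\pi\cup\{\lambda\}$ is anisotropic if and only if $c_\lambda\notin f_{\pi,h_\lambda}(F)$.
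\item $\Phi_\pi(h)$ is a polynomial in $h$ of degree at most $3$.
\item $\Phi_\pi(h_1)=c_1\kappa/(c_1+\kappa)$, where $\kappa=\kappa_{23}(h_1)$.
\end{enumerate}
\end{lemma}
\bep A nonzero solution for $\pi\cup\{\lambda\}$ has $x_\lambda\neq0$, because $\pi$ is anisotropic. Rescaling so that $x_\lambda=1$ gives 1). The $y_i$ have degree at most $1$ in $h$, so 2) follows from \eqref{eq:crit}. For $h=h_1$ we have $(y_1,y_2,y_3)=(1,0,0)$. Then \eqref{eq:crit} and \eqref{eq:a} give
\[ \Phi_\pi(h_1)=c_1+\frac{c_1^2n_1^3}{a_\pi}=c_1+\frac{c_1^2}{c_1+\kappa}=\frac{c_1\kappa}{c_1+\kappa}, \]
which is 3). \eep

\bep \emph{(of Theorem \ref{exist_thm})}
We assign pairs to a growing set of labels, keeping the $h_\lambda$ distinct and the $c_\lambda$ nonzero. We maintain the following conditions on the labels treated so far.
\begin{enumerate}[(i)]
\item Every set of three labels is anisotropic.
\item Every set of four labels with sum zero is anisotropic.
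\item If $\pi\neq\pi'$ are sets of three labels with the same sum, then $\Phi_\pi\neq\Phi_{\pi'}$ as polynomials.
\end{enumerate}

\emph{The special labels.} Choose any ten distinct elements $h_\mu$, and define the $c_\mu$ by (A1) with $\rho_1=1$. Conditions (ii) and (iii) are vacuous, since no nonempty even set of special labels has sum zero. We check (i).

Let $\pi=\{1,2,3\}\subset\Lambda_k=\{1,\dots,5\}$. Then
\[ c_in_i^3=\rho_k\,n_1n_2n_3\cdot n_i^2(h_i+h_4)(h_i+h_5)\qquad(i=1,2,3). \]
We have $\sum n_i^2=\sum n_i^2h_i^2=0$ and $\sum n_i^2h_i=n_1n_2n_3$. Therefore
\[ a_\pi=\rho_k(n_1n_2n_3)^2(h_4+h_5)\neq0. \]
If $\pi$ meets both $\Lambda_1$ and $\Lambda_2$, then $a_\pi=\alpha+\beta\rho_2$ with $\alpha,\beta$ independent of $\rho_2$. One of $\alpha,\beta$ comes from a single term of \eqref{eq:a}, and so is nonzero. Each such triple thus excludes at most one value of $\rho_2$. For large $q$ we can choose $\rho_2\neq0$ so that (i) holds.

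\emph{A new label $\lambda$.} Call the labels already treated \emph{old}. Let $\Pi$ be the set of triples of old labels with sum $\lambda$. Choose $h=h_\lambda$, different from all earlier $h_\mu$, so that:
\begin{enumerate}[a)]
\item $\kappa_{12}(h)\neq0$ for every old pair $\{1,2\}$;
\item $\kappa_{12}(h)\neq\kappa_{34}(h)$ for all disjoint old pairs $\{1,2\}$ and $\{3,4\}$;
\item the values $\Phi_\pi(h)$ for $\pi\in\Pi$ are distinct.
\end{enumerate}
Each requirement excludes the roots of a nonzero polynomial of degree at most $3$. For a), this is because $\kappa_{12}(h_1)=c_1\neq0$. For b), it is because $\kappa_{12}(h_1)=c_1\neq\kappa_{34}(h_1)$, by (i) and \eqref{eq:a}. For c), it follows from (iii) and Lemma \ref{lem_phi}. Only a bounded number of values are excluded, so $h$ exists when $q$ is large.

Now choose $c=c_\lambda\neq0$ so that:
\begin{enumerate}[a)] \setcounter{enumi}{3}
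\item $c\notin f_{\pi,h}(F)$ for every $\pi\in\Pi$;
\item $c\neq\kappa_{12}(h)$ for every old pair $\{1,2\}$;
\item $c\,\kappa_{12}(h)/(c+\kappa_{12}(h))\neq\Phi_{\pi'}(h)$ for every old pair $\{1,2\}$ and every old triple $\pi'$.
\end{enumerate}
By c) and Lemma \ref{lem_cheb}, at least $3^{-|\Pi|}q-O(\sqrt q)$ values of $c$ satisfy d), and $|\Pi|$ is bounded. By a), the left side of f) is a nonconstant fractional linear function of $c$. So e) and f) exclude only a bounded number of values, and $c$ exists when $q$ is large.

Condition (i) is preserved by e) and \eqref{eq:a}. Condition (ii) is preserved by d) and Lemma \ref{lem_phi}. For (iii), let $\pi=\{\lambda,1,2\}$, and let $\pi'\neq\pi$ have the same sum. By part 3) of Lemma \ref{lem_phi},
\[ \Phi_\pi(h)=\frac{c\,\kappa_{12}(h)}{c+\kappa_{12}(h)}. \]
If $\pi'$ is old, then $\Phi_\pi(h)\neq\Phi_{\pi'}(h)$ by f). Otherwise $\pi'=\{\lambda,3,4\}$. The pairs $\{1,2\}$ and $\{3,4\}$ are different and have the same sum, so they are disjoint. Since $c\neq0$, the map $\kappa\mapsto c\kappa/(c+\kappa)$ is injective, and b) gives $\Phi_\pi(h)\neq\Phi_{\pi'}(h)$. So (iii) is preserved.

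After $2^j-10$ such steps every label has been treated. The resulting system satisfies (A1) by construction and (A2) by (ii).
\eep

\section{Maximal Sidon sets in odd characteristic} \label{odd}
In an abelian group of odd order, a set is a Sidon set if $a+b=c+d$ implies $\{a,b\}=\{c,d\}$ for its elements. An element $x$ outside a Sidon set $T$ can be added to it exactly when $x\notin T+T-T$ and $2x\notin T+T$. A maximal Sidon set $T$ in $GF(p)^r$ therefore satisfies $|T|^3+|T|^2\geq p^r$.

Over a field of odd order, the differences of a parabola fill the plane outside one line. A single curve can thus do the work of the five curves in Lemma \ref{lem_five}. As in \cite{Ru}, we lift a subset of a quotient group, but here the lifts need not be random.

\begin{theorem} \label{odd_thm} Let $p$ be an odd prime and $r\geq8$. Then $GF(p)^r$ contains a maximal Sidon set of size at most $2p^{(r+5)/3}$. \end{theorem}
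\bep Let $m=\lceil r/3\rceil+1$ and $Q=p^m$. Identify the group with $GF(Q)^2\times W$, where $W=GF(p)^{r-2m}$. Since $0\leq r-2m\leq m-3$, the size $M$ of $W$ is at most $Q/27$. By the \emph{fibre over} $w\in W$ we mean $GF(Q)^2\times\{w\}$. The parabola $B=\{(x,x^2,0):x\in GF(Q)\}$ is a Sidon set, and $B-B$ contains every $(u,v,0)$ with $u\neq0$.

We add to $B$ one point $a_w$ from each fibre with $w\neq0$, keeping the set Sidon. Let $T$ be the current set, and suppose that the fibre over $w$ is still empty. We count the elements $s+s'-s''$ of that fibre, with $s,s',s''\in T$, according to how many of the three terms lie in $B$.

Not all three terms lie in $B$. If two do, then the third is $s''=a_{-w}$, which gives at most $Q(Q+1)/2$ elements. If one does, there are at most $3MQ$ elements, and if none does, there are at most $M^2$. In addition, at most $Q+M$ elements $x$ of the fibre satisfy $2x\in T+T$. The total is less than $Q^2$, so a suitable $a_w$ exists.

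Extend the resulting set to a maximal Sidon set $T^*$. Let $k_w$ be the number of its points in the fibre over $w$. The differences of distinct elements of $T^*$ are distinct. Hence $k_0(k_0-1)\leq Q^2-1$, and $k_0\leq Q$.

For $w\neq0$, a point of $T^*$ over $w$ other than $a_w$ cannot lie in $a_w+B-B$. It therefore differs from $a_w$ by an element of the form $(0,v,0)$. Counting differences of this form gives $\sum_{w\neq0}k_w(k_w-1)\leq Q-1$, and so $\sum_{w\neq0}(k_w-1)\leq Q/2$. Thus
\[ |T^*|\leq Q+M+Q/2\leq2Q\leq2p^{(r+5)/3}, \]
as required. \eep

\section{Conclusion}
We have shown that the shortest non-extendable binary linear code of redundancy $r$ and minimum distance five has length of order $2^{r/3}$. This removes the factor $r^{1/3}$ from the bound of \cite{RRW}. Together with Theorem \ref{odd_thm}, it shows that for every fixed prime $p$ the smallest maximal Sidon set in $GF(p)^r$ has size of order $p^{r/3}$. Our constant is large, and the best constant remains unknown. The method does not settle the analogous problem for minimum distance six or more, nor the question of \cite{ESS} for the integers.

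\end{document}
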